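\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lMod}[1]{{}_{#1}\mathcal{M}}
\newcommand{\rCom}[1]{\mathcal{M}^{#1}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rational modules and the finite dual]{Rational Modules and the Finite Dual over Noetherian Rings: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

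\begin{abstract}
Let $A$ be an algebra over a commutative noetherian ring $R$, with finite dual $A^\circ$ pure in $R^A$. Abuhlail, G\'omez-Torrecillas and Lobillo proved that right $A^\circ$--comodules are the same as rational left $A$--modules. We give a short, self-contained proof, which includes the construction of the coalgebra $A^\circ$, and we correct a diagram in their statement. We also derive their Blattner--Montgomery duality theorem and their formula for the finite dual of a tensor product.
\end{abstract}

\maketitle

\section*{Introduction}

Over a field, the finite dual $A^\circ$ of an algebra $A$ is a coalgebra whose comodules are the locally finite $A$--modules, and both facts are proved by choosing bases. Over a ring even the statement has to change. For example, the $\mathbb{Z}$--algebra $A=\mathbb{Z}/2\mathbb{Z}$ has $A^\circ=0$, although every $A$--module is locally finite.

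The right statement is the main theorem of Abuhlail, G\'omez-Torrecillas and Lobillo \cite[Theorem 2.17]{AGL}. If the ground ring $R$ is noetherian and $A^\circ$ is pure in the module $R^A$ of all functions on $A$, then
\[
\sigma[{}_AA^\circ]=\Rat(\lMod{A})\;\cong\;\rCom{A^\circ}\;\cong\;
\Rat(\lMod{A^{\circ*}})=\sigma[{}_{A^{\circ*}}A^\circ].
\]
Their proof has three stages. The coalgebra structure of $A^\circ$ is quoted from \cite[Theorem 2.8]{AGW}. Purity is then converted, through mock-projective modules, into the condition that a tensor in $M\otimes A^\circ$ is determined by its values on $A$. Finally, modules are compared with comodules by the arguments of \cite{Gomez}. Abuhlail shortened the second stage in \cite[Section 2]{AbuDuality}. The third was developed, under the name of the $\alpha$--condition, in \cite{AbuRational,BW}, and for monads and comonads in \cite{MW}.

The simplification offered here is that the first stage needs no theory of its own. Once tensors are regarded as functions, a tensor with values in a submodule has its coefficients in that submodule (Lemma \ref{values}). This is the familiar reason why submodules of rational modules are rational. Applied to the inclusion $A^\circ\subseteq R^A$, it also produces the comultiplication. A single evaluation then gives both directions of the correspondence between modules and comodules. We need no cofinite ideals, no left--right symmetry of the definition of $A^\circ$, and no mock-projectivity, local projectivity or density. The outside input is right exactness of the tensor product and the fact that finitely generated $R$--modules are noetherian.

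The ingredients have precedents. Lemma \ref{values} and Theorem \ref{pairing} are known from the works just cited, and our proof of Lemma \ref{pure} is Abuhlail's. All are proved below, so that Section 2 contains the whole argument. One point of the original statement must be amended: the diagram in \cite[Theorem 2.17(3)]{AGL} commutes on rational $A^{\circ*}$--modules, but not on all $A^{\circ*}$--modules (Remark \ref{counter}).

Section 3 treats the duality theorem of Blattner and Montgomery \cite{BM} in the form \cite[Theorem 3.2]{AGL}, whose proof there relies on the computations of \cite[Section 9.4]{Montgomery}. We write down the isomorphism and check it directly. The idea of obtaining duality from a strongly inner action is Beattie's \cite{Beattie}, and we claim no novelty for it; see also \cite{Panaite}. In Section 4 we give examples and show that the construction of the comultiplication also yields $A^\circ\otimes B^\circ\cong(A\otimes B)^\circ$.

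\section{Preliminaries and notation}

Throughout, $R$ is a commutative ring, algebras are associative and unital, $\otimes$ means $\otimes_R$, and $M^*=\Hom_R(M,R)$. ``Finitely generated'' always refers to the $R$--module structure. For a set $X$, the module of all functions $X\to M$ is $M^X$. A submodule $P\subseteq Q$ is \emph{pure} if $M\otimes P\to M\otimes Q$ is injective for every $R$--module $M$.

We write $\lMod{D}$ for the category of left modules over an algebra $D$, and $\rCom{C}$ for the category of right comodules over a coalgebra $C$. Comultiplications and coactions are written $\Delta(c)=\sum c_1\otimes c_2$ and $\delta(m)=\sum m_0\otimes m_1$. The dual $C^*$ is an algebra under convolution. For $N\in\lMod{D}$, the full subcategory $\sigma[{}_DN]$ consists of the modules that embed in a quotient of a direct sum of copies of $N$.

\section{Rational modules}

\subsection{Rational systems}

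Let $P$ be an $R$--module, $X$ a set, and $\bil{-}{-}:P\times X\to R$ a map that is linear in the first variable. The \emph{value} of a tensor $t=\sum m_i\otimes p_i\in M\otimes P$ at $x\in X$ is
\[
t(x)=\sum m_i\bil{p_i}{x}\in M.
\]

\begin{definition}
The pair $(P,X)$ is a \emph{rational system} if, for every $R$--module $M$, each element of $M\otimes P$ is determined by its values.
\end{definition}

For a rational system we identify $M\otimes P$ with a submodule of $M^X$. Evaluating twice, we see that an element of $M\otimes P\otimes P$ is determined by its values on $X\times X$.

\begin{lemma}\label{values}
Let $(P,X)$ be a rational system and $N\subseteq M$ a submodule. If all values of $t\in M\otimes P$ lie in $N$, then $t\in N\otimes P$.
\end{lemma}

\begin{proof}
The image of $t$ in $(M/N)\otimes P$ has zero values, so it is zero. The sequence $N\otimes P\to M\otimes P\to(M/N)\otimes P$ is exact.
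\end{proof}

\subsection{Rational pairings}

\begin{definition}
Let $C$ be a coalgebra and $D$ an algebra. A bilinear form $C\times D\to R$ is a \emph{rational pairing} if $(C,D)$ is a rational system and
\[
\bil{c}{de}=\sum\bil{c_1}{d}\bil{c_2}{e},\qquad \bil{c}{1}=\epsilon(c)
\qquad(c\in C,\ d,e\in D).
\]
An element $m$ of a left $D$--module $M$ is \emph{rational} if the function $\widehat m:d\mapsto dm$ belongs to $M\otimes C$. The rational elements form an $R$--submodule $\Rat(M)$. The modules with $\Rat(M)=M$ are called \emph{rational}, and form a full subcategory $\Rat(\lMod{D})$.
\end{definition}

\begin{theorem}\label{pairing}
Let $(C,D)$ be a rational pairing.
\begin{enumerate}
\item The rule $dm=\sum m_0\bil{m_1}{d}$ defines an isomorphism $\rCom{C}\cong\Rat(\lMod{D})$. In particular $C$ is a rational $D$--module.
\item $\Rat$ is a left exact preradical: it is a subfunctor of the identity of $\lMod{D}$, and $\Rat(N)=N\cap\Rat(M)$ for all $D$--submodules $N\subseteq M$.
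\item $\Rat(\lMod{D})=\sigma[{}_DC]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Linear maps $\delta:M\to M\otimes C$ correspond bijectively, by $dm=\delta(m)(d)$, to bilinear products $D\times M\to M$ for which every $\widehat m$ lies in $M\otimes C$. Evaluation gives
\[
\bigl((\delta\otimes\id)\delta(m)\bigr)(d,e)=d(em),\qquad
\bigl((\id\otimes\Delta)\delta(m)\bigr)(d,e)=(de)m,
\]
and $(\id\otimes\epsilon)\delta(m)=1m$. So $\delta$ is a coaction if and only if the product is an action. For a linear map $g:M\to M'$, the tensors $(g\otimes\id)\delta(m)$ and $\delta'(g(m))$ have values $g(dm)$ and $d\,g(m)$. So $g$ is colinear if and only if it is $D$--linear.

(2) The action on $C$ satisfies $\bil{ec}{d}=\bil{c}{de}$. Hence, if $\widehat m=\sum m_i\otimes c_i$, then
\begin{equation}\label{hat}
\widehat{em}=\sum m_i\otimes ec_i,\qquad \widehat{g(m)}=\sum g(m_i)\otimes c_i
\end{equation}
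for $e\in D$ and $D$--linear $g$. Thus $\Rat$ is a subfunctor of the identity. The last assertion is Lemma \ref{values}.

(3) Direct sums of rational modules are rational, and by (2) so are their quotients and submodules. As $C$ is rational, $\sigma[{}_DC]\subseteq\Rat(\lMod{D})$. Conversely, let $M$ be rational and let $D$ act on the second factor of $M\otimes C$. This module is a quotient of a direct sum of copies of $C$. The map $m\mapsto\widehat m$ into it is $D$--linear by \eqref{hat}, and injective because $\widehat m(1)=m$.
\end{proof}

\subsection{The finite dual}

\emph{From now on $R$ is noetherian.} Submodules of $R^X$ are paired with $X$ by evaluation.

\begin{lemma}\label{pure}
If $P$ is pure in $R^X$, then $(P,X)$ is a rational system.
\end{lemma}

\begin{proof}
By purity we may assume $P=R^X$. A tensor in $M\otimes R^X$ comes from a tensor in $N\otimes R^X$ with the same values, for some finitely generated $N\subseteq M$. So it is enough that $N\otimes R^X\to N^X$ be bijective. This is clear for $N=R^n$. It follows in general because $N$ is finitely presented and both sides are right exact in $N$.
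\end{proof}

The next lemma is the key step.

\begin{lemma}\label{separate}
Let $P\subseteq R^X$ be pure, let $N\subseteq R^Y$ be any submodule, and let $F:X\times Y\to R$ be a function. Suppose that the functions $F(-,y)$ all lie in one finitely generated submodule of $P$, and that the functions $F(x,-)$ all lie in $N$. Then there is a unique tensor $\sum p_j\otimes n_j\in P\otimes N$ with $F(x,y)=\sum p_j(x)n_j(y)$.
\end{lemma}

\begin{proof}
Take generators $q_1,\dots,q_s$ of that submodule and, for each $y$, choose coefficients with $F(-,y)=\sum g_i(y)q_i$. The $g_i$ are merely functions on $Y$. But the tensor $\sum g_i\otimes q_i\in R^Y\otimes P$ has value $F(x,-)\in N$ at $x$. By Lemmas \ref{pure} and \ref{values} it lies in $N\otimes P$, where it is determined by its values. Now interchange the factors.
\end{proof}

An algebra $A$ acts on both sides of $A^*$, by $(bf)(a)=f(ab)=(fa)(b)$. Its \emph{finite dual} is
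\[
A^\circ=\{f\in A^*\mid Af\text{ is finitely generated}\}.
\]
This is a subbimodule of $A^*$, since $A(f+g)\subseteq Af+Ag$, $A(bf)\subseteq Af$ and $A(fa)=(Af)a$.

\begin{theorem}\label{main}
Let $A$ be an $R$--algebra with $A^\circ$ pure in $R^A$. Then $A^\circ$ has a unique coalgebra structure such that
\begin{equation}\label{Delta}
f(ab)=\sum f_1(a)f_2(b),\qquad \epsilon(f)=f(1).
\end{equation}
Evaluation makes $(A^\circ,A)$ and $(A^\circ,A^{\circ*})$ rational pairings, and the following hold.
\begin{enumerate}
\item The functors $\Rat(\lMod{A})\to\rCom{A^\circ}$ and $\Rat(\lMod{A^{\circ*}})\to\rCom{A^\circ}$ that equip a module with the coaction $m\mapsto\widehat m$ are isomorphisms of categories.
\item $\Rat(\lMod{A})=\sigma[{}_AA^\circ]$ and $\Rat(\lMod{A^{\circ*}})=\sigma[{}_{A^{\circ*}}A^\circ]$.
\item Restriction of scalars $\varphi_*$ along the canonical map $\varphi:A\to A^{\circ*}$ induces an isomorphism $\Rat(\lMod{A^{\circ*}})\to\Rat(\lMod{A})$ that commutes with the functors in \textup{(1)}.
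\end{enumerate}
\end{theorem}

\begin{proof}
For $f\in A^\circ$ put $F(a,b)=f(ab)$. Then $F(-,b)=bf\in Af$ and $F(a,-)=fa\in A^\circ$. Lemma \ref{separate} gives a unique $\Delta(f)\in A^\circ\otimes A^\circ$ satisfying \eqref{Delta}, and uniqueness makes $\Delta$ linear. It is coassociative because $(\Delta\otimes\id)\Delta(f)$ and $(\id\otimes\Delta)\Delta(f)$ both have value $f(abc)$ at $(a,b,c)$. The counit laws say that $f(1a)=f(a)=f(a1)$.

By \eqref{Delta} and Lemma \ref{pure}, $(A^\circ,A)$ is a rational pairing and $\varphi$ is an algebra map. The pairing $(A^\circ,A^{\circ*})$ satisfies the two required identities by the definition of convolution. It is rational because $t(\varphi(a))=t(a)$ for every $t\in M\otimes A^\circ$. Theorem \ref{pairing} now gives (1) and (2). The two actions on a comodule satisfy $\varphi(a)m=am$, which gives (3).
\end{proof}

\begin{remark}\label{counter}
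Read literally, the diagram in \cite[Theorem 2.17(3)]{AGL} also asserts that $\Rat(M)=\Rat(\varphi_*M)$ for \emph{every} $A^{\circ*}$--module $M$. This is false even over a field $k$.

Let $A=k\oplus V$, with $V$ infinite dimensional and $V^2=0$. Then $A^\circ=A^*$, the algebra $A^{\circ*}$ is $k\oplus V^{**}$ with zero product on $V^{**}$, and $\varphi$ is the inclusion. Choose a nonzero functional $\xi$ on $V^{**}$ that vanishes on $V$. Let $w\in V^{**}$ act on $M=ke_1\oplus ke_2$ by $we_1=\xi(w)e_2$ and $we_2=0$. As $V$ acts by zero, $\varphi_*M$ is rational. If $e_1$ were rational over $A^{\circ*}$, then $\xi$ would be evaluation at some $f\in V^*$, and $\xi(V)=0$ would force $f=0$. Hence $\Rat(M)\neq\Rat(\varphi_*M)$.
\end{remark}

\begin{corollary}
If $H$ is a Hopf algebra with antipode $S$ and $H^\circ$ is pure in $R^H$, then $H^\circ$ is a Hopf algebra under convolution, with antipode $f\mapsto f\circ S$.
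\end{corollary}

\begin{proof}
For $f,g\in H^\circ$ and $h\in H$ we have
\[
h(fg)=\sum(h_1f)(h_2g),\qquad h\epsilon=\epsilon(h)\epsilon,\qquad
h(f\circ S)=\sum f_1(Sh)\,(f_2\circ S).
\]
So $fg$, $\epsilon$ and $f\circ S$ lie in $H^\circ$. The remaining axioms are equalities in $R$, $H^\circ$ or $H^\circ\otimes H^\circ$. They can therefore be checked on values, where they become axioms of $H$.
\end{proof}

\section{An application: Blattner--Montgomery duality}

Let $H$ be a Hopf algebra with $H^\circ$ pure in $R^H$, and let $U$ be a Hopf subalgebra of $H^\circ$. As in \cite{AGL}, Hopf subalgebras are pure by definition, so $(U,H)$ is a rational system. We write $\overline S$ for the inverse of a bijective antipode. The formulas
\[
f\rightharpoonup h=\sum h_1f(h_2),\qquad h\leftharpoonup f=\sum f(h_1)h_2
\]
define commuting left and right actions of $U$ on $H$, and $H$ is a module algebra for each of them.

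If $E$ is a left module algebra over a Hopf algebra $K$, the smash product $E\#K$ is $E\otimes K$ with multiplication $(e\#k)(e'\#k')=\sum e(k_1e')\#k_2k'$. Put $B=H\#U$. Since $H$ is a left $U$--module algebra, there is an algebra map
\[
\lambda:B\to\End_R(H),\qquad \lambda(h\#f)(k)=h(f\rightharpoonup k).
\]
The \emph{RL--condition} requires that the operator $k\mapsto k\leftharpoonup u$ belong to $\lambda(B)$ for every $u\in U$. We extend $\leftharpoonup$ to $B$ by $(h\#f)\leftharpoonup u=(h\leftharpoonup u)\#f$.

\begin{lemma}\label{inner}
If the antipode of $H$ is bijective and the RL--condition holds, there is a linear map $r:U\to B$ such that
\[
r(1)=1,\qquad r(uv)=r(v)r(u),\qquad r(u)\,b=\sum(b\leftharpoonup u_1)\,r(u_2).
\]
\end{lemma}

\begin{proof}
Because $\sum k_2\overline S(k_1)=\epsilon(k)1$, the value of $b\in H\otimes U$ at $k\in H$ is
\begin{equation}\label{recover}
b(k)=\sum\lambda(b)(k_2)\,\overline S(k_1).
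\end{equation}
Thus $\lambda$ is injective, and we may define $r$ by $\lambda(r(u))(k)=k\leftharpoonup u$. After applying $\lambda$, the first two identities say that $\leftharpoonup$ is a right action. For $b=h\#f$ the third becomes
\[
\bigl(h(f\rightharpoonup k)\bigr)\leftharpoonup u=\sum(h\leftharpoonup u_1)\bigl(f\rightharpoonup(k\leftharpoonup u_2)\bigr),
\]
which holds because $H$ is a right module algebra and the two actions commute.
\end{proof}

\begin{theorem}\label{duality}
Assume that the antipodes of $H$ and $U$ are bijective and that the RL--condition holds. Let $A$ be a right $U$--comodule algebra, with $H$ acting by $ha=\sum a_0\,a_1(h)$. Let $U$ act on $A\#H$ by $f(a\#h)=a\#(f\rightharpoonup h)$. Then
\[
(A\#H)\#U\cong A\otimes(H\#U)
\]
as algebras.
\end{theorem}

\begin{proof}
In $A\#H$ we have $(a\#h)(a'\#h')=\sum aa'_0\#(h\leftharpoonup a'_1)h'$. Hence $(A\#H)\#U$ is the module $A\otimes B$ with the product
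\[
(a\otimes b)*(a'\otimes b')=\sum aa'_0\otimes(b\leftharpoonup a'_1)\,b'.
\]
Define $\Phi(a\otimes b)=\sum a_0\otimes r(a_1)b$. It preserves the unit, and by Lemma \ref{inner}
\begin{align*}
\Phi(a\otimes b)*\Phi(a'\otimes b')
&=\sum a_0a'_0\otimes\bigl((r(a_1)b)\leftharpoonup a'_1\bigr)\,r(a'_2)\,b'\\
&=\sum a_0a'_0\otimes r(a'_1)\,r(a_1)\,bb'=\Phi(aa'\otimes bb').
\end{align*}
Its inverse is $a\otimes b\mapsto\sum a_0\otimes r(\overline Sa_1)b$, because $r$ reverses products and $\sum\overline S(u_2)u_1=\epsilon(u)1=\sum u_2\overline S(u_1)$.
\end{proof}

\begin{remark}
Koppinen \cite{Koppinen} and Abuhlail \cite{AbuDuality} have versions of the theorem in which $U$ is only a subbialgebra. For a Hopf subalgebra, bijectivity of the antipode follows from the other hypotheses. Indeed, by \eqref{recover}, for $v,w\in U$ the element $(w\otimes\id)r(v)$ of $U$ is the function
\[
k\mapsto\sum v(k_2)\,w\bigl(k_3\overline S(k_1)\bigr).
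\]
Substituting $\sum(u_1\circ S)\otimes u_2$ for $v\otimes w$ gives $k\mapsto\sum u\bigl(S(k_2)k_3\overline S(k_1)\bigr)=u(\overline Sk)$. Thus $u\circ\overline S\in U$ for every $u\in U$.
\end{remark}

\section{Examples}

A left ideal $I$ of $A$ is \emph{cofinite} if $A/I$ is finitely generated. Following \cite{AGL}, we say that $A$ has property $\mathbf{P_\ell}$ if every cofinite left ideal contains a cofinite left ideal $I$ with $A/I$ projective over $R$.

\begin{proposition}\label{Pl}
If $A$ has property $\mathbf{P_\ell}$, then $A^\circ$ is pure in $R^A$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_n\in A^\circ$. The left ideal $\{a\mid af_i=0\text{ for all }i\}$ is cofinite, and the $f_i$ vanish on it. Choose $I$ inside it as in the definition, and a finite dual basis $(a_l+I,\phi_l)$ of $A/I$. Every $f\in(A/I)^*$ satisfies $bf=\sum\phi_l(b)\,a_lf$, so $(A/I)^*\subseteq A^\circ$. Hence $\pi(g)=\sum g(a_l)\phi_l$ defines a linear map $R^A\to A^\circ$ that fixes each $f_i$. If $\sum m_i\otimes f_i$ vanishes in $M\otimes R^A$, applying $\id\otimes\pi$ shows that it vanishes in $M\otimes A^\circ$.
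\end{proof}

By this proposition, the next theorem contains \cite[Theorem 4.10]{AGL}, where both algebras are assumed to have property $\mathbf{P_\ell}$.

\begin{theorem}\label{tensor}
Let $A$ and $B$ be algebras with $A^\circ$ pure in $R^A$. Then the canonical map $A^\circ\otimes B^\circ\to(A\otimes B)^\circ$ is bijective. If $B^\circ$ is pure in $R^B$ as well, then $(A\otimes B)^\circ$ is pure in $R^{A\otimes B}$.
\end{theorem}

\begin{proof}
The map takes values in $(A\otimes B)^\circ$ because $(a\otimes b)(f\otimes g)=af\otimes bg$. Let $h\in(A\otimes B)^\circ$. Restricting the elements of $(A\otimes B)h$ to $A\otimes1$ gives an $A$--submodule of $A^*$ that is finitely generated over $R$, hence contained in $A^\circ$. It contains all the functions $h(-\otimes b)$. Likewise every $h(a\otimes-)$ lies in $B^\circ$. By Lemma \ref{separate}, $h$ has exactly one preimage.

If $B^\circ$ is pure too, an element of $M\otimes A^\circ\otimes B^\circ$ is determined by its values on $A\times B$. So $M\otimes(A\otimes B)^\circ\to M^{A\otimes B}$ is injective, and this map factors through $M\otimes R^{A\otimes B}$.
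\end{proof}

\begin{example}
By the Cayley--Hamilton theorem, a cofinite ideal of $R[x]$ contains a monic polynomial $q$, and $R[x]/(q)$ is free of finite rank. Similarly, a cofinite ideal of $R[x,x^{-1}]$ contains $p=x^nq(x+x^{-1})$ for some monic $q$ of degree $n\geq1$. The polynomial $p$ is monic with constant term $1$, so $R[x,x^{-1}]/(p)\cong R[x]/(p)$ is free of finite rank. Both algebras therefore have property $\mathbf{P_\ell}$. By Proposition \ref{Pl} and Theorem \ref{tensor}, Theorem \ref{main} applies to polynomial and Laurent polynomial algebras in finitely many variables, as in \cite[Section 4]{AGL}.
\end{example}

\end{document}
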